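\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{\widetilde\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Seven colors for thin sets of\\ forbidden distances in the plane
\footnote{{\it Keywords}: Hadwiger--Nelson problem, forbidden distances,
measurable coloring, density point, continuum, winding number.}}
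\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chromatic number of the plane is six or seven. Voronov proved that seven
colors are needed if a whole interval of distances is forbidden. We show that
the interval can be replaced by any set that accumulates from the left at a
positive number in a non-lacunary way, such as an uncountable set or the
sequence $1-1/n$. This holds for measurable colorings, and for arbitrary
colorings when the distances are algebraic. In particular, a measurable
six-coloring of the plane avoids at most countably many distances.
\end{abstract}

\section{Introduction}

A coloring of the plane \emph{avoids} a set $D\subset(0,\infty)$ if no two
points of the same color are at a distance belonging to $D$. Let $\chi(D)$ be
the least number of colors in such a coloring, and let $\chi_m(D)$ be the least
number when the color classes are Lebesgue measurable. The classical coloring
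by hexagons gives
\begin{equation}\label{eq:hexagons}
\chi(D)\le\chi_m(D)\le 7\qquad\text{if }\ \sup D<\tfrac{\sqrt7}{2}\inf D.
\end{equation}
The Hadwiger--Nelson problem asks for $\chi(\{1\})$. The lower bound five is
due to Falconer \cite{Fal} for measurable colorings and to de Grey \cite{dG}
in general, and the lower bound six was recently proved in \cite{OAI}.

It is natural to ask which sets $D$ force the seventh color. Exoo \cite{Ex}
conjectured that every interval does, however short, and Voronov \cite{V}
proved this. An interval leaves room to replace the coloring by a map made of
small hexagons, and the proof is a study of the vertices of that map. Sokolov
and Voronov \cite{SV} extended the method to one forbidden distance, for
polygonal colorings and for certain other locally finite maps.

When $D$ has a nowhere dense closure, this discretization is not available,
and the color classes may have no regularity at all. As far as we know, it has
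been open whether every Cantor set of distances forces seven colors, even for
measurable colorings. We prove that it does, and that much smaller sets
suffice.

\begin{theorem}\label{thm:main}
Let $D\subset(0,\infty)$, and suppose that for some $t>0$,
\begin{equation}\label{eq:hypothesis}
\limsup_{r\to0}\ \#\bigl(D\cap[t-2r,\,t-r]\bigr)=\infty.
\end{equation}
Then $\chi_m(D)\ge7$. If $D$ consists of algebraic numbers, then
$\chi(D)\ge7$.
\end{theorem}

Condition \eqref{eq:hypothesis} holds for every set with uncountable closure,
and for sequences such as $1-1/n$. Thus the theorem contains Voronov's result
in the Euclidean plane, and together with \eqref{eq:hexagons} it gives the
exact value seven for every such set lying in a short range. It does not decide
the Hadwiger--Nelson problem, nor does it cover all infinite sets $D$; see
Section \ref{sec:discussion}.

In Section \ref{sec:covers} we turn a measurable coloring into a cover by
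closed sets whose interiors avoid $D$, by minimizing the supports of the color
classes. The boundaries in this cover can still be very irregular, and we work
only with those triple points that lie on a continuum shared by two colors. In
Section \ref{sec:proof} we study their relative positions. Lemmas
\ref{lem:complementary} and \ref{lem:same type}, and the winding count behind
Proposition \ref{prop:forced}, follow the plan of \cite{V}. In place of
following the edges of a map, we use an integer-valued flux defined on clopen
subsets of the boundaries. The passage from arbitrary to measurable colorings
relies on a theorem of \cite{OAI}; further results of that kind are given in
\cite{Dav,KKV}.

\section{Preliminaries}\label{sec:preliminaries}

We write $B(x,r)$ for the open disk and $C(x,r)$ for the circle with center $x$
and radius $r$, and $\sigma$ for normalized length on the unit circle. A
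continuum is a nonempty compact connected set; it is nondegenerate if it is not
a point. We use the following standard facts, see \cite{Kur,Why}.
\begin{enumerate}[(T1)]
\item If $A$ and $B$ are disjoint closed subsets of a compact set $M$, and no
component of $M$ meets both, then some clopen subset of $M$ contains $A$ and
misses $B$.
\item If $M$ is a proper closed subset of a continuum $L$, then each component
of $M$ meets the closure of $L\setminus M$. Hence each nonempty relatively open
subset of a nondegenerate continuum contains a nondegenerate continuum.
\item If a continuous function on a closed rectangle has strictly opposite
signs on two opposite sides, then its zero set contains a continuum joining the
other two sides.
\item A compact totally disconnected set does not disconnect an open disk.
\item The boundary of the unbounded complementary component of a plane
continuum $K$ is a continuum. If $K$ is a component of a compact set $M$, then
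every neighborhood of $K$ contains a Jordan curve that surrounds $K$ and misses
$M$.
\end{enumerate}

\begin{definition}
A \emph{weak $k$-coloring} for $D$ consists of measurable functions
$f_1,\dots,f_k\colon\R^2\to[0,1]$ with $\sum_if_i=1$ almost everywhere and
\[
\iint f_i(x)f_i(x+de)\,d\sigma(e)\,dx=0
\qquad\text{for all }i\text{ and all }d\in D.
\]
\end{definition}

Let $\mathbb A\subset\R^2$ be the group of points with algebraic coordinates,
with the discrete topology. Its dual group $\widehat{\mathbb A}$ is compact and
is acted on by the group $G$ of rotations with algebraic entries. Let
$\mathcal C\subset\widehat{\mathbb A}$ consist of the characters
$z\mapsto e^{i\xi\cdot z}$, $\xi\in\R^2$.

\begin{theorem}[{\cite[Section 2]{OAI}}]\label{thm:rigidity}
Haar measure is the only $G$-invariant Borel probability measure on
$\widehat{\mathbb A}$ that gives measure zero to $\mathcal C$.
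\end{theorem}

The next result is proved in \cite{OAI} for $D=\{1\}$. We repeat the argument,
since we need several distances at once.

\begin{corollary}\label{cor:transfer}
If $D$ consists of algebraic numbers and $\chi(D)\le k$, then there is a weak
$k$-coloring for $D$.
\end{corollary}
\begin{proof}
The $k$-colorings of $\mathbb A$ that avoid $D$ form a nonempty compact space,
which carries a probability measure invariant under the amenable group
$\mathbb A\rtimes G$. Let $\tau_z$ denote the translation operators on its
$L^2$ space, and let $\xi_i$ be the indicator of the event that $0$ has color
$i$.

Consider the functions $v$ for which $z\mapsto\tau_zv$ is continuous in the
Euclidean topology. By Bochner's theorem they form the spectral subspace of
$\mathcal C$. The real ones form a closed lattice containing the constants, so
the orthogonal projection $\Pi$ onto this subspace is a conditional
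expectation. Hence $\eta_i:=\Pi\xi_i\ge0$ and $\sum_i\eta_i=1$. The spectral
measure of $\xi_i-\eta_i$ is $G$-invariant and vanishes on $\mathcal C$, so it
is a multiple of Haar measure. Therefore
\[
\langle\tau_z\eta_i,\eta_i\rangle=\langle\tau_z\xi_i,\xi_i\rangle=0
\qquad\text{for }z\in\mathbb A\text{ with }|z|\in D.
\]
The map $z\mapsto\tau_z\eta_i$ extends continuously to $\R^2$, and the left
side then vanishes whenever $|z|\in D$, because $\mathbb A$ is dense in each
circle $C(0,d)$, $d\in D$. Choose jointly measurable versions of these maps.
Since $D$ is countable, Fubini's theorem shows that at almost every point of
the probability space they form a weak $k$-coloring.
\end{proof}

We will show that under \eqref{eq:hypothesis} there is no weak $6$-coloring.
We may rescale so that $t=1$. By the pigeonhole principle, $D$ contains numbers
\begin{equation}\label{eq:triples}
\tfrac12<a_n<b_n<c_n<1\qquad\text{with}\qquad a_n\to1,\qquad
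\frac{c_n-a_n}{1-b_n}\to0,
\end{equation}
and we may discard all its other elements.

\medskip
\emph{In Sections \ref{sec:covers} and \ref{sec:proof}, $D$ is the set of the
numbers in \eqref{eq:triples}, and we assume, to reach a contradiction, that
there is a weak $6$-coloring for $D$.}

\section{Closed covers}\label{sec:covers}

The weak* limits along circles in the next proof are modeled on the angular
palettes of \cite{OAI}.

\begin{proposition}\label{prop:cover}
There are closed sets $F_1,\dots,F_6$ covering $\R^2$, with pairwise disjoint
interiors $U_i$, such that $F_i=\overline{U_i}$ and
\begin{equation}\label{eq:avoid}
|x-y|\notin D\qquad\text{for all }x\in U_i,\ y\in F_i.
\end{equation}
\end{proposition}
\begin{proof}
Call a tuple of closed sets $(F_i)$ admissible if some weak coloring has
$f_i=0$ almost everywhere outside $F_i$, for each $i$. The Fourier transform of
$\sigma$ tends to zero at infinity, so circular averaging is compact on $L^2$
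of any disk. Thus weak* limits of weak colorings are weak colorings. The
intersection of a chain of closed sets is the intersection of a countable
subchain, and so Zorn's lemma gives a minimal admissible tuple $(F_i)$. It
covers the plane.

Give each point the first color $i$ for which $f_i>0$, and let $E_i$ be the set
of density points of the resulting color class. The sets $E_i\subset F_i$ are
disjoint and cover almost all of the plane. By minimality, every neighborhood
of a point of $F_i$ meets $E_i$ in positive measure. As in \cite{Fal}, no two
points $x,y\in E_i$ have distance $d\in D$. Indeed, the continuous function
$z\mapsto|B(x,1)\cap E_i\cap(E_i-z)|$ would be positive at $y-x$, hence on an
arc of $C(0,d)$. Put
\[
G_j:=\{y\in F_j:\ \sigma(\{e:\,y+d'e\in E_j\})=0\text{ for all }d'\in D\}.
\]

\paragraph{Claim.} If $x\in F_i$ and $d\in D$, then almost every point of
$C(x,d)$ lies in $\bigcup_{j\ne i}G_j$.

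\paragraph{Proof of claim:} Choose $x_m\in E_i$ with $x_m\to x$, such that
almost every point of $C(x_m,d)$ lies in $\bigcup_jE_j$. Along a subsequence,
the functions $h_j^m(e):=\one_{E_j}(x_m+de)$ converge weak* to functions
$h_j\ge0$. We have $h_i=0$ and $\sum_jh_j=1$, and $h_j(e)=0$ for almost every
$e$ with $x+de\notin F_j$. For $d'\in D$,
\[
h^m_j(e)\,\one_{E_j}(x_m+de+d'e')=0\qquad\text{for all }e,e'.
\]
The image of $\sigma\times\sigma$ under $(e,e')\mapsto de+d'e'$ is absolutely
continuous, so the second factor converges in $L^1(\sigma\times\sigma)$. Hence
$h_j(e)\one_{E_j}(x+de+d'e')=0$ almost everywhere. Thus $x+de\in G_j$ for
almost every $e$ with $h_j(e)>0$, which proves the claim.

\medskip
Suppose that $x_0,y_0\in\inte F_i$ and $|x_0-y_0|=d\in D$. Choose $r<1/4$ so
that $B:=B(x_0,r)$ and $B':=B(y_0,r)$ lie in $F_i$. For each $y\in B'$, the
circle $C(y,d)$ has an arc in $B$. By the claim and Fubini's theorem, almost
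every $y\in B'$ lies in $G_j$ for some $j\ne i$. Recolor each such
$y\in E_i\cap B'$ with the first such $j$. The result is a weak coloring, by
the definition of $G_j$ and because $B'$ has diameter less than $\inf D$. It
shows that $F_i$ can be replaced by $F_i\setminus B'$, contrary to minimality.

Thus no two points of $\inte F_i$ have distance in $D$. The open sets
$\inte F_i\setminus\bigcup_{j<i}F_j$ are disjoint and have dense union. We
rename their closures $F_i$. Now \eqref{eq:avoid} follows, since an offending
pair could be translated into $U_i$.
\end{proof}

We fix this cover, and write $F_T:=\bigcup_{i\in T}F_i$ for a set $T$ of
colors. The next two lemmas are versions of observations made for maps in
\cite{SV}.

\begin{lemma}\label{lem:straddle}
Let $K\subset F_i$ be connected, $y\in F_i$ and $d\in D$. Then $K$ does not
contain points both inside and outside $C(y,d)$. In particular, $K$ has
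diameter less than $1$.
\end{lemma}
\begin{proof}
Otherwise $C(y',d)$ meets $K$ for all $y'$ near $y$, and some of these $y'$ lie
in $U_i$.
\end{proof}

\begin{lemma}\label{lem:contact}
Let $i\neq j$, and suppose that $y$ and $y'$ belong to $F_i\cap F_j$ and to no
other set of the cover. Then $|y-y'|\notin D$.
\end{lemma}
\begin{proof}
Suppose $|y-y'|=d\in D$. Near $y'$, every point outside $F_i$ lies in $U_j$.
The circle $C(y,d)$ misses $U_j$, so an arc of it around $y'$ lies in $F_i$.
In the same way, an arc of $C(y',d)$ around $y$ lies in $F_i$. If $y_1\ne y$ is
a point of the second arc close to $y$, then $C(y_1,d)$ crosses the first arc
transversally at $y'$. This contradicts Lemma \ref{lem:straddle}.
\end{proof}

\begin{lemma}\label{lem:window}
Let $K\subset F_i$ be a nondegenerate continuum. For all large $n$, we have
$|y-z|\notin(a_n,c_n)$ whenever $y\in F_i$ and $z\in K$.
\end{lemma}
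\begin{proof}
Otherwise, by Lemma \ref{lem:straddle}, for infinitely many $n$ there is
$y_n\in F_i$ such that $a_n\le|y_n-z|\le c_n$ for \emph{all} $z\in K$. Along a
subsequence $y_n\to y$, and then $K\subset C(y,1)$. Choose three distinct
points $z_1,z_2,z_3\in K$. They are not collinear, so the map
$(y',r)\mapsto(|y'-z_l|-r)_{l=1}^3$, which vanishes at $(y,1)$, has an
invertible derivative there. Evaluating it at $(y_n,b_n)$ gives
$1-b_n=O(c_n-a_n)$, contrary to \eqref{eq:triples}.
\end{proof}

\begin{definition}
Let $i,j,k$ be distinct colors. A point $z\in F_k$ is a \emph{vertex of type}
$\{i,j,k\}$ if it lies on a nondegenerate continuum contained in $F_i\cap F_j$.
A point may be a vertex of several types.
\end{definition}

Let $z$ be such a vertex, of type $T$. For all large $n$,
\begin{equation}\label{eq:free circle}
\text{there are points }p\text{ arbitrarily close to }z\text{ with }
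C(p,b_n)\cap F_T=\emptyset.
\end{equation}
Indeed, take $p\in U_k$ with $|p-z|<\min\{b_n-a_n,c_n-b_n\}$. The circle misses
$F_k$ by \eqref{eq:avoid}, and it misses $F_i\cup F_j$ by Lemma
\ref{lem:window}.

\begin{lemma}\label{lem:exists}
There is a vertex.
\end{lemma}
\begin{proof}
Let $\widehat K$ be the union of a continuum $K$ and its bounded complementary
components. Fix $x_0\in\bigcup_iU_i$. Among the continua $K$ that lie in one
set of the cover and satisfy $x_0\in\widehat K$, choose one for which
$\widehat K$ has maximal area. The maximum is attained: these continua lie in a
fixed disk, and if $K_m\to K$ in the Hausdorff metric, then each point outside
$\widehat K$ is eventually outside $\widehat{K_m}$. We may take $K$ to be a
component of some $F_i$.

The area is positive, so $L:=\partial\widehat K\subset K$ is a nondegenerate
continuum. It misses $U_i$, and so it is covered by the sets $F_j$, $j\ne i$.
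One of these has nonempty interior relative to $L$. By (T2), $L\cap F_j$ then
has a nondegenerate component $M$. If $L\not\subset F_j$, then (T2) shows that
$M$ meets a third set of the cover, and we have a vertex. We also have one if
$L\subset F_j$ and $L$ meets a third set.

In the remaining case $F_i\cup F_j$ contains a neighborhood of $L$. By (T5),
this neighborhood contains a Jordan curve that surrounds $K$ and misses $F_i$.
The curve lies in $F_j$ and encloses a larger area, which is impossible.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{lemma}\label{lem:complementary}
Two vertices of disjoint types have distance at least $2$.
\end{lemma}
\begin{proof}
Otherwise, for large $n$, the two circles of radius $b_n$ given by
\eqref{eq:free circle} intersect. A common point lies in no set of the cover.
\end{proof}

We now define winding numbers on circles such as those in
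\eqref{eq:free circle}. Fix a type $T$, and relabel the three colors outside
$T$ as $0,1,2$, with indices taken modulo $3$. Put $Z:=F_0\cap F_1\cap F_2$.
Consider one or two circles $\Gamma$, parametrized by angle, each of which
misses $F_T$ and lies in $B(x,2)$ for some vertex $x$ of type $T$. By Lemma
\ref{lem:complementary}, $Z$ is totally disconnected near $\Gamma$.

For small $\eps>0$ there is a closed curve $\gamma$, with period $2\pi$, that
misses $Z\cup F_T$ and satisfies
\[
|\gamma(t)-\Gamma(t)|<\eps\ \text{ for all }t,\qquad
\gamma(t)=\Gamma(t)\ \text{ if }\dist(\Gamma(t),Z)\ge\eps.
\]
To obtain it, divide $\Gamma$ into short arcs with endpoints outside $Z$, and
use (T4) to replace those that meet $Z$. Next, for $\delta>0$ put
\[
w_j(y):=\max\{\delta-\dist(y,F_j),0\},\qquad j=0,1,2.
\]
If $\delta$ is small, then at each point of the curves one or two of these
weights are positive. So we can define a continuous map $\varphi$ from the
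curves to $\R/3\Z$ by
\[
\varphi:=j+\frac{w_{j+1}}{w_j+w_{j+1}}\qquad\text{where }w_{j+2}=0.
\]
We denote by $\tp$ a real-valued lift of $\varphi\circ\gamma$. In each argument
below, finitely many geometric objects are chosen first, then a small $\eps$
and the curves, and finally a small $\delta$.

Fix $\beta\in D$. For points $y,y'$ on the curves with $|y-y'|=\beta$, we have
\begin{equation}\label{eq:pairs}
\varphi(y)\ne\varphi(y'),\qquad\text{and}\qquad
\varphi(y)=j\ \Longrightarrow\ \varphi(y')\in[j+1,j+2].
\end{equation}
Indeed, if $\varphi(y)=j$, then $B(y,\delta)\subset U_j$, and so
$B(y',\delta)$ misses $F_j$ by \eqref{eq:avoid}. This gives the implication.
Moreover, if $\varphi(y)$ and $\varphi(y')$ could both lie in $(j,j+1)$ for
arbitrarily small $\delta$, a limiting pair would contradict Lemma
\ref{lem:contact}.

\begin{lemma}\label{lem:transport}
Let $\Gamma_1,\Gamma_2$ be such circles, possibly equal. Let $A\subset\R^2$ be
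a compact arc on which $g(t,t'):=|\Gamma_1(t)-\Gamma_2(t')|-\beta$ vanishes and
$\nabla g\ne0$. Suppose that the points of the circles corresponding to the
endpoints of $A$ lie outside $Z$. For small $\eps$, these endpoints are joined
by a continuum, as close to $A$ as we wish, on which
$|\gamma_1(t)-\gamma_2(t')|=\beta$. On it, $\tp_2(t')-\tp_1(t)$ stays in one
component of $\R\setminus3\Z$.
\end{lemma}
\begin{proof}
Take a thin curved rectangle around $A$, whose short sides cross $A$
transversally at its endpoints. For small $\eps$, the function
$|\gamma_1(t)-\gamma_2(t')|-\beta$ has opposite signs on the long sides. It
equals $g$ on the short sides, so it vanishes there only at the endpoints of
$A$. Now use (T3) and \eqref{eq:pairs}.
\end{proof}

\begin{lemma}\label{lem:same type}
If $u,v$ are vertices of the same type and $|u-v|<2$, then $|u-v|\le a_1$.
\end{lemma}
\begin{proof}
Suppose not, and take $\beta=a_1$. By \eqref{eq:free circle} there are circles
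$\Gamma_l=C(p_l,\rho)$, $l=1,2$, that miss $F_T$ and satisfy
$\beta<|p_1-p_2|<2\rho$. Let $o=\Gamma_1(\theta)=\Gamma_2(\theta')$ be a common
point, and put $\omega:=2\arcsin(\beta/2\rho)$. After a small translation of
both circles, $o$ and $\Gamma_1(\theta\pm\omega)$ lie in $\bigcup_iU_i$, and
hence outside $Z$. Choose the lifts so that $\tp_1(\theta)=\tp_2(\theta')=:h$.

Rotating a chord of length $\beta$ along $\Gamma_1$ and using Lemma
\ref{lem:transport}, we find $k\in\Z$ with
\begin{equation}\label{eq:band}
h-\tp_1(\theta-\omega)\in(3k,3k+3),\qquad
\tp_1(\theta+\omega)-h\in(3k,3k+3).
\end{equation}
Now move a point $y'$ along $\Gamma_2$, starting at $o$ and going away from
$p_1$, until $|y'-p_1|=\rho+\beta$. This happens before $y'$ reaches the
farthest point from $p_1$, because $|p_1-p_2|>\beta$. During the motion there
are two points of $\Gamma_1$ at distance $\beta$ from $y'$, and they merge at
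the end. Following one of them on the way out and the other on the way back, we
obtain an arc $A$ from $(\theta-\omega,\theta')$ to $(\theta+\omega,\theta')$.
On $A$ we have $\partial g/\partial t\ne0$ except at the turning point, where
$\partial g/\partial t'\ne0$. By Lemma \ref{lem:transport}, the numbers
$h-\tp_1(\theta\pm\omega)$ lie in the same component of $\R\setminus3\Z$. Then
\eqref{eq:band} gives $k=-k-1$, which is impossible.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:forced}
Let $x$ be a vertex of type $T$.
\begin{enumerate}[(i)]
\item For every set $S$ of three colors with $\#(S\cap T)=1$, there is a vertex
of type $S$ in $B(x,1)$.
\item For some color $i$, a continuum in $F_i$ contains two vertices whose
types are different and both contain $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\beta=c_1$. By \eqref{eq:free circle} there is a circle $\Gamma$, of
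radius $\rho>\beta$, that misses $F_T$ and lies in the interior of a concentric
closed disk $V\subset B(x,1)$. By Baire's theorem, after a small change of
$\rho$ the set $\Gamma\cap\bigcup_iU_i$ is dense in $\Gamma$. Put
\[
\omega:=2\arcsin(\beta/2\rho)<\pi/3,\qquad
\Sigma_j:=V\cap F_j\cap F_{j+1}\quad(j=0,1,2).
\]
By Lemma \ref{lem:complementary},
\begin{equation}\label{eq:no third}
\text{no nondegenerate component of }\Sigma_j\text{ meets }F_{j+2}.
\end{equation}
Let $\E_j$ be the set of those $s\in\Gamma\cap\Sigma_j$ whose component $K(s)$
in $\Sigma_j$ meets $F_T$. Taking Hausdorff limits, we see that $\E_j$ is
compact. Each such $K(s)$ is nondegenerate, so for $a\in T$ every point of
$K(s)\cap F_a$ is a vertex of type $\{j,j+1,a\}$.

\subparagraph{Step 1: the winding number.}
Define $I\in\Z$ by $\tp(t+2\pi)=\tp(t)+3I$. Fix $\eta\in(0,\omega)$ with
$\omega+\eta<\pi/3$. Apply Lemma \ref{lem:transport} to the segment
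$t'=t+\omega$ over one period, starting at a pair of points in $\bigcup_iU_i$.
We obtain $k\in\Z$ such that for every $t$ there is $t'$ with
\begin{equation}\label{eq:partner}
|t'-t-\omega|\le\eta,\qquad|\gamma(t')-\gamma(t)|=\beta,\qquad
\tp(t')-\tp(t)\in(3k,3k+3).
\end{equation}
Suppose that $k\ge0$ and that $\tp(t)$ is an integer. By \eqref{eq:pairs},
$\tp(t')\ge\tp(t)+3k+1$, so $\tp$ takes the integer value $\tp(t)+3k+1$ within
time $\omega+\eta$. We iterate this and use $\tp(t)=3It/2\pi+O(1)$ to get
$I>2(3k+1)$. If $k<0$, the same argument with decreasing values gives
$I<2(3k+2)$. In both cases,
\begin{equation}\label{eq:large winding}
|I|>2\,|2k+1|.
\end{equation}

\subparagraph{Step 2: the flux.}
Let $H$ be a clopen subset of $\Sigma_j$. As $\delta\to0$, the set
$\{y\in V:\,w_j(y)w_{j+1}(y)>0\}$ shrinks to $\Sigma_j$. For small $\delta$ it
therefore splits into a part $W(H)$ near $H$ and a part near
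$\Sigma_j\setminus H$. Define $\Phi_H\colon V\to\R/\Z$ by
\[
\Phi_H:=\frac{w_{j+1}}{w_j+w_{j+1}}\ \text{ on }W(H),\qquad
\Phi_H:=0\ \text{ elsewhere}.
\]
The loop $\Phi_H\circ\gamma$ is continuous; let $\mu_j(H)$ be its degree. This
is the signed number of times that $\varphi\circ\gamma$ passes from $j$ to
$j+1$ near $H$. Thus $\mu_j$ is additive on any finite family of clopen sets
fixed in advance, and $\mu_j(\Sigma_j)=I$. We show that
\begin{equation}\label{eq:null flux}
\mu_j(H)=0\qquad\text{if }H\cap\E_j=\emptyset.
\end{equation}
No component of such an $H$ meets both $\Gamma$ and $F_T$. By (T1), $H$ splits
into clopen sets $H'$ and $H''$, where $H'$ misses $F_T$ and $H''$ misses
$\Gamma$. For small $\eps$, $H''$ also misses $\gamma$. Since $\gamma$ misses
$Z$, \eqref{eq:no third} shows that no component of $H'$ meets both $\gamma$
and $F_{j+2}$. So $H'$ splits into clopen sets $H_1$ and $H_2$, where $H_1$
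misses $F_{j+2}$ and $H_2$ misses $\gamma$.

For small $\delta$ we have $\mu_j(H''\cup H_2)=0$. A neighborhood of $H_1$ is
covered by $F_j\cup F_{j+1}$, so $w_j+w_{j+1}\ge\delta$ there. Hence
$\Phi_{H_1}$ is continuous on the whole disk $V$, and $\mu_j(H_1)=0$. This
proves \eqref{eq:null flux}.

\subparagraph{Step 3: the flux through a disk.}
Let $q=\Gamma(\theta)\in U_0\cup U_1$. The circle $C(q,\beta)$ misses $F_0$ or
$F_1$. Thus $H_q:=\Sigma_0\cap B(q,\beta)$ is clopen in $\Sigma_0$, and the
points $q$ and $\Gamma(\theta\pm\omega)$ lie outside $Z$. For small $\eps$, the
curve $\gamma$ agrees with $\Gamma$ near these three points. It then lies in
$B(q,\beta)$ precisely for $|t-\theta|<\omega$, modulo $2\pi$. Also, for
$t=\theta-\omega$ and for $t=\theta$, the number $t'$ in \eqref{eq:partner}
must be $t+\omega$. We may normalize the lift so that $\tp(\theta)\in\{0,1\}$.
By \eqref{eq:pairs} and \eqref{eq:partner},
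\[
\pm\bigl(\tp(\theta\pm\omega)-\tp(\theta)\bigr)\in[3k+1,3k+2].
\]
Counting the intervals $(3m,3m+1)$ between $\tp(\theta-\omega)$ and
$\tp(\theta+\omega)$, with sign, gives
\begin{equation}\label{eq:disk flux}
\mu_0(H_q)=2k+1.
\end{equation}

\subparagraph{Step 4: proof of (i).}
By symmetry, let $S=\{0,1,a\}$ with $a\in T$. Suppose that no $K(s)$,
$s\in\E_0$, meets $F_a$. Then $\E_0=\E'\cup\E''$, according to which of the
other two colors of $T$ is met by $K(s)$.

If $s,s'\in\E'$, then $K(s)$ and $K(s')$ contain vertices $u$ and $u'$ of the
same type. They lie in $V$, so $|u-u'|\le a_1$ by Lemma \ref{lem:same type}.
Two applications of Lemma \ref{lem:straddle} give first $|s-u'|\le b_1$ and
then $|s-s'|\le c_1=\beta$. The same holds in $\E''$. By \eqref{eq:no third}
and Lemma \ref{lem:contact}, no two points of $\E_0$ have distance exactly
$\beta$.

For $s\in\E_0$, put $N(s):=\E_0\cap B(s,\beta)$. We claim that $\E_0$ is a
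disjoint union of at most two sets $N(s)$. We may assume that $\E_0$ is
nonempty and is not itself such a set. Each of $\E'$ and $\E''$ lies in an arc
of angle $\omega<\pi/3$, so $\E_0$ misses an arc of angle greater than
$2\omega$. Order $\E_0$ along the complementary arc, and let $s_1$ and $s_2$ be
its first and last points. A point $s\in N(s_1)\cap N(s_2)$ would satisfy
$N(s)=\E_0$. Thus $N(s_1)$ and $N(s_2)$ are disjoint. In particular, one of
$s_1,s_2$ is in $\E'$ and the other is in $\E''$, and so
$N(s_1)\cup N(s_2)=\E_0$. This proves the claim.

For each of these at most two points $s$, choose
$q\in\Gamma\cap(U_0\cup U_1)$ so close to $s$ that $H_q\cap\E_0=N(s)$. The part
of $\Sigma_0$ outside the sets $H_q$ misses $\E_0$, and so does their
intersection if there are two of them. By \eqref{eq:null flux} and
\eqref{eq:disk flux}, we get $I=\ell\,(2k+1)$ with $\ell\in\{0,1,2\}$. This
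contradicts \eqref{eq:large winding}.

\subparagraph{Step 5: proof of (ii).}
Suppose that no component of $V\cap F_0$ meets both $\E_0$ and $\E_2$. By (T1),
some clopen set $Q\subset V\cap F_0$ contains $\E_0$ and misses $\E_2$. By
\eqref{eq:null flux},
\[
\mu_0(Q\cap F_1)=I\qquad\text{and}\qquad\mu_2(Q\cap F_2)=0.
\]
Consider a maximal time interval on which $w_0\circ\gamma>0$. For small
$\delta$, the curve stays near $Q$ throughout this interval, or else near
$(V\cap F_0)\setminus Q$ throughout. On the interval, $\tp$ takes values in
some $(3m-1,3m+1)$, and its values at the endpoints belong to $\{3m\pm1\}$. So
it crosses $(3m-1,3m)$ and $(3m,3m+1)$ the same signed number of times. Summing
over the intervals near $Q$ gives $\mu_0(Q\cap F_1)=\mu_2(Q\cap F_2)$. Hence
$I=0$, contrary to \eqref{eq:large winding}.

Thus some component of $V\cap F_0$ contains points $s\in\E_0$ and $s'\in\E_2$.
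It contains $K(s)$ and $K(s')$, and therefore vertices of types $\{0,1,a\}$ and
$\{0,2,a'\}$ for some $a,a'\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:exists} and Proposition \ref{prop:forced}(ii), some continuum
$P\subset F_i$ contains vertices $u$ and $v$ of different types $T$ and $T'$,
with $i\in T\cap T'$. Choose colors $j\in T'\setminus T$ and
$l\notin T\cup T'$. Put $S:=\{i,j,l\}$, and let $S'$ consist of the other three
colors. Then
\[
\#(S\cap T)=1\qquad\text{and}\qquad\#(S'\cap T')=1.
\]
By Proposition \ref{prop:forced}(i), there are vertices $z\in B(u,1)$ of type
$S$ and $z'\in B(v,1)$ of type $S'$. Choose $d\in D$ with $|z-u|<d$. Since
$z\in F_i$, Lemma \ref{lem:straddle} applied to $P$ gives $|z-v|\le d<1$. Thus
$|z-z'|<2$, contrary to Lemma \ref{lem:complementary}.

So there is no weak $6$-coloring for $D$. This gives $\chi_m(D)\ge7$. For
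algebraic distances, Corollary \ref{cor:transfer}, applied before rescaling,
gives $\chi(D)\ge7$.
\end{proof}

\section{Some consequences and discussion}\label{sec:discussion}

\begin{corollary}
If $D\subset(0,\infty)$ has uncountable closure, then $\chi_m(D)\ge7$. If $D$
also consists of algebraic numbers, then $\chi(D)\ge7$.
\end{corollary}
\begin{proof}
The closure of $D$ contains a nonempty perfect set $P\subset(0,\infty)$. Choose
$t\in P$ that is a limit of points $b\in P$ with $b<t$. For such $b$ and
$r=2(t-b)/3$, the interval $[t-2r,t-r]$ is a neighborhood of $b$, so it
contains infinitely many points of $D$. Thus \eqref{eq:hypothesis} holds.
\end{proof}

Since we excluded weak colorings, the same reasoning gives the following
statement of Ramsey type.

\begin{corollary}
Let the plane be partitioned into six measurable sets. For all but countably
many $d>0$, the pairs $(x,e)$ for which $x$ and $x+de$ lie in the same set have
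positive measure. For each $t>0$, the number of exceptional distances in
$[t-2r,t-r]$ stays bounded as $r\to0$.
\end{corollary}

Combining Theorem \ref{thm:main} with \eqref{eq:hexagons} yields exact values.

\begin{corollary}
If $D$ satisfies \eqref{eq:hypothesis} and $\sup D<\frac{\sqrt7}{2}\inf D$,
then $\chi_m(D)=7$. If $D$ also consists of algebraic numbers, then
$\chi(D)=7$.
\end{corollary}

\begin{example}
Every Cantor set $D\subset[1,1.3]$ has $\chi_m(D)=7$. For every $N\ge5$, the
set $D=\{1-1/n:\,n\ge N\}$ has $\chi(D)=7$. By the de Bruijn--Erd\H{o}s theorem
\cite{dBE}, there is then a finite $7$-chromatic graph in the plane all of
whose edges have lengths of the form $1-1/n$ with $n\ge N$.
\end{example}

We would expect every infinite set $D$ to force seven colors, but our argument
falls short of this in two places. First, Lemma \ref{lem:window} can fail for a
lacunary sequence when $K$ is an arc of a circle of the limiting radius. Arcs
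whose radius is a forbidden distance are also excluded by hypothesis in
\cite{SV}. Second, we use accumulation from the left to place the vertices of
Proposition \ref{prop:forced} in an open unit disk, where Lemma
\ref{lem:same type} applies to every pair of them. Neither restriction enters
Proposition \ref{prop:cover}. Its proof works for any number of colors and any
countable set $D$ with $\inf D>0$, and so it is also available for the
Hadwiger--Nelson problem itself.

\end{document}
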